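\documentclass[a4paper, 12pt]{article}
\usepackage{enumerate, theorem}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage[height=22.5cm, width=15cm]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\parag}[1]{\paragraph{\sc{#1.}}}
\newcommand{\fin}{$\hfill \blacksquare$\bigskip}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{On Hirota varieties and the Schottky problem for solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parag{Abstract} Let $\cC \subset \Z^g$ be a Delaunay set. Its Hirota variety parametrizes the solutions of the KP equation given by totally degenerate theta functions with support $\cC$. For the cube $\{0,1\}^g$, which corresponds to rational nodal curves, we find all the irreducible components of this variety in every genus. This settles the weak and the strong Schottky conjectures of Fevola and Mandelshtam. For an arbitrary Delaunay set we describe all the non-degenerate points: at such a point $\cC$ is identified with the set of bases of a matroid, and the coefficients of the theta function with the Pl\"ucker coordinates of a realization. As a consequence, a positive quadratic form carries a non-degenerate solution on all its Delaunay cells if and only if it is the Riemann matrix of a metric graph having a vertex which lies on every cycle.

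\tableofcontents

\section{Introduction}

Let $Q$ be a positive definite quadratic form on $\R^g$ and let $s \in \R^g$. The set $\cC$ of points $c \in \Z^g$ at which $Q(c-s)$ is minimal is called a {\bf Delaunay set} of $Q$. When a Riemann matrix goes to infinity in the direction $Q$, suitable translates of the theta function degenerate to finite sums $\sum_{c \in \cC} a_c z^c$, where $z \in (\C^*)^g$ and each $a_c$ is non-zero. We want to know for which coefficients $a_c$ and which vectors $u, v, w \in \C^g$ the function
$$ \tau(x,y,t) := \sum_{c \in \cC} a_c\, z^c \exp\big(c\cdot(ux+vy+wt)\big) $$
satisfies, for every $z$, the bilinear KP equation
\begin{equation*}
\tau\tau_{xxxx} - 4\tau_x\tau_{xxx} + 3\tau_{xx}^2 + 3(\tau\tau_{yy} - \tau_y^2) - 4(\tau\tau_{xt} - \tau_x\tau_t) = 0. \tag{KP}
\end{equation*}
The solutions $(a,u,v,w)$ form the {\bf Hirota variety} $\cH_\cC$, introduced by Agostini, Fevola, Mandelshtam and Sturmfels in [A-F-M-S].

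For indecomposable principally polarized abelian varieties, the KP equation characterizes Jacobians. This is Novikov's conjecture, proved by Shiota [Sh]; see [K-S] for other polarizations. In the degenerate case, points of $\cH_\cC$ are constructed from curves in [A-F-M-S], [I] and [A-C-F-M]. The Schottky problem goes in the opposite direction, and asks what other points there are.

For a rational curve with $g$ nodes, $\cC$ is the cube $\{0,1\}^g$. These curves give an irreducible subvariety $\cH^M$ of $\cH_\cC$. Fevola and Mandelshtam [F-M] conjectured that $\cH^M$ is an irreducible component of dimension $3g$ (weak Schottky problem), and that it is the closure of the locus $u \neq 0$ (strong Schottky problem). They checked the first statement by computer for $g \leq 9$. They also report that there are five components for $g = 3$.

We shall give the list of all the components for every $g$ (theorem \ref{main}). The weak conjecture follows. The strong one is true when $u \neq 0$ means that no coordinate of $u$ vanishes, and false for every $g \geq 3$ when it means that $u$ is not the zero vector (corollary \ref{FM}). On the locus where no coordinate of $u$ vanishes, the proof needs only Hirota's classical two-soliton computation. The other components come from a factorization argument.

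The same question makes sense for any Delaunay set, although these sets are not classified in large dimension. Call a point of $\cH_\cC$ non-degenerate when $u$ is orthogonal to no edge of $\cC$. We describe all these points in the theorem \ref{delaunay}. Each edge determines a divisor $[p]-[q]$ on $\C$. The central symmetry of the faces spanned by two vertices then forces these divisors to fit together as the basis exchanges of a matroid. Applying this to all the Delaunay sets of $Q$ at once, we get a tropical form of Novikov's conjecture (theorem \ref{tropical}). The degenerate points are classified here only for the cube.

The last section gives determinantal equations for the theta functions of rational nodal curves.

\section{Some elementary computations}

\parag{Notations} \begin{itemize}
\item We write $[n] := \{1, \dots, n\}$. The standard basis of $\Z^n$ is $\eps_1, \dots, \eps_n$, and a subset of $[n]$ is identified with its indicator vector.
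\item The triple $(u,v,w)$ is seen as the homomorphism $\xi : \Z^g \to \C^3$ given by $\xi(c) := (u\cdot c, v\cdot c, w\cdot c)$.
\item We put $P(X,Y,T) := X^4 + 3Y^2 - 4XT$ and $\gamma(\kappa) := (\kappa, \kappa^2, \kappa^3)$.
\item For a finite set $\cC \subset \Z^g$, the function $\tau$ satisfies (KP) for every $z$ exactly when
\begin{equation*}
\sum_{c, c' \in \cC,\ c + c' = d} a_c\, a_{c'}\, P\big(\xi(c-c')\big) = 0 \tag{$E_d$}
\end{equation*}
for all $d \in \Z^g$. These are the equations used in [A-F-M-S] and [F-M]. They define an algebraic set $\hat\cH_\cC \subset (\C^*)^\cC \times \C^{3g}$. It is stable under the substitutions $a_c \mapsto \lambda z^c a_c$, where $\lambda \in \C^*$ and $z \in (\C^*)^g$.
\item $\cH_\cC$ is the quotient of $\hat\cH_\cC \cap \{\xi \neq 0\}$ by $\C^*$, which acts on $u, v, w$ with weights $1, 2, 3$.
\end{itemize}

\subsection{Edges, triangles and parallelograms}

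The formulas of this paragraph are classical, see [H].

\begin{lemma}\label{edge}
A vector $\xi \in \C^3$ with non-zero first coordinate satisfies $P(\xi) = 0$ if and only if $\xi = \gamma(p) - \gamma(q)$ with $p \neq q$. The pair $(p,q)$ is then unique. Moreover
\begin{equation}\label{factor}
P\big(\gamma(p) + \gamma(p') - \gamma(q) - \gamma(q')\big) = 12(p-q)(p-q')(p'-q)(p'-q').
\end{equation}
\end{lemma}

\parag{Proof} Let $\xi = (X,Y,T)$. The conditions $p - q = X$ and $p + q = Y/X$ determine $p$ and $q$. Then $P(\xi) = 0$ reads $T = X\big(X^2 + 3(p+q)^2\big)/4 = p^3 - q^3$.

So the left side of (\ref{factor}) is a quartic form which vanishes with each of the four linear factors of the right side. The constant is found by taking $p = p' = 1$ and $q = q' = 0$. \fin

We shall call the divisor $[p] - [q]$ on $\C$ the {\bf label} of such a vector $\xi$.

\begin{cor}\label{square}
Let $\xi_1, \xi_2$ have the labels $[p_1]-[q_1]$ and $[p_2]-[q_2]$.
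\begin{enumerate}[i)]
\item If $\xi_1 - \xi_2$ has a label, then it is the difference of the labels of $\xi_1$ and $\xi_2$.
\item Assume that $\alpha P(\xi_1+\xi_2) + \beta P(\xi_1-\xi_2) = 0$, where $\alpha, \beta$ are non-zero elements of a field containing $\C$. Then $p_1, q_1, p_2, q_2$ are distinct and $\alpha = A_{12}\beta$, where
\begin{equation}\label{A}
A_{ij} := \frac{(p_i-p_j)(q_i-q_j)}{(p_i-q_j)(q_i-p_j)} = 1 + \frac{(p_i-q_i)(p_j-q_j)}{(p_i-q_j)(q_i-p_j)}.
\end{equation}
\end{enumerate}
\end{cor}

\parag{Proof} Put $\mu := 12(p_1-q_1)(p_2-q_2) \neq 0$. The formula (\ref{factor}) gives
$$ P(\xi_1-\xi_2) = \mu (p_1-p_2)(q_1-q_2), \qquad P(\xi_1+\xi_2) = -\mu (p_1-q_2)(q_1-p_2). $$
In the case i) we get $p_1 = p_2$ or $q_1 = q_2$. So the difference of the two labels has the form $[p]-[q]$, and we conclude by uniqueness.

In the case ii), if one of the two products vanishes, so does the other. This would imply $p_1 = q_1$ or $p_2 = q_2$. So neither vanishes. \fin

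\subsection{Wronskians}

A family $(b_B)$, indexed by the $k$-subsets $B$ of $[n]$, is {\bf decomposable} if it is the family of maximal minors of a $k \times n$ matrix of rank $k$. Its support is then the set of bases of a matroid. For distinct complex numbers $\kappa_1, \dots, \kappa_n$ we put
$$ V_B := \prod_{i<j,\ i,j \in B} (\kappa_j - \kappa_i), \qquad \gamma(B) := \sum_{i \in B} \gamma(\kappa_i). $$
We also put $e(\kappa) := \exp(\kappa x + \kappa^2 y + \kappa^3 t)$.

We shall use the following theorem of Sato and Freeman--Nimmo (see [F-N] or [K]): {\it if $f_1, \dots, f_k$ satisfy $f_y = f_{xx}$ and $f_t = f_{xxx}$, then their Wronskian with respect to $x$ satisfies {\rm (KP)}.}

\begin{lemma}\label{wronskian}
\begin{enumerate}[i)]
\item Let $b$ be decomposable, with support $\mathcal{B} \subset \Z^n$. Then $a_B := b_B V_B$ and $\xi(\eps_i) := \gamma(\kappa_i)$ define a point of $\hat\cH_{\mathcal{B}}$.
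\item Let $p_1, q_1, \dots, p_g, q_g$ be distinct. For $J \subset [g]$ put $A_J := \prod_{i<j,\ i,j\in J} A_{ij}$. Then $a_J := A_J$ and $\xi(\eps_i) := \gamma(p_i) - \gamma(q_i)$ define a point of $\hat\cH_{\{0,1\}^g}$.
\end{enumerate}
\end{lemma}

\parag{Proof} Let $(M_{ij})$ have the minors $b_B$. By the Cauchy--Binet formula, the Wronskian of the functions $\sum_j M_{ij} z_j e(\kappa_j)$ is $\sum_B b_B V_B z^B \prod_{j \in B} e(\kappa_j)$. This proves i).

For ii) take the functions $e(q_i) + z_i e(p_i)$. The numerical coefficient of $z^J$ in their Wronskian is $\prod_{i<j}(r_j - r_i)$, where $r_i := p_i$ for $i \in J$ and $r_i := q_i$ otherwise. This equals $\mu_0 A_J\prod_{i \in J}\mu_i$, with non-zero $\mu_0, \dots, \mu_g$ independent of $J$. \fin

The next lemma is a well known fact on three-term Pl\"ucker relations. We prove it because we cannot assume in advance that the support is a matroid.

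\begin{lemma}\label{plucker}
Let $(b_B)$ be a family with support $\mathcal{B}$, and let $B_0 \in \mathcal{B}$. Make the two following assumptions.
\begin{enumerate}[i)]
\item For each $(k-2)$-subset $K$ and all $i<j<l<m$ outside $K$ we have
$$ b_{Kij}\,b_{Klm} - b_{Kil}\,b_{Kjm} + b_{Kim}\,b_{Kjl} = 0. $$
\item For each $B \neq B_0$ in $\mathcal{B}$ there exist $i \in B \setminus B_0$ and $j \in B_0 \setminus B$ such that $B - \eps_i + \eps_j \in \mathcal{B}$.
\end{enumerate}
Then $b$ is decomposable.
\end{lemma}

\parag{Proof} We may assume $b_{B_0} = 1$. There is a unique matrix with the identity in the columns $B_0$ whose minors $b'_B$ equal $b_B$ for $\vert B \setminus B_0\vert \leq 1$. We show that $b'_B = b_B$ by induction on $r := \vert B \setminus B_0\vert \geq 2$. Consider the sets $B'$ obtained from $B$ by replacing two elements of $B \setminus B_0$ by two elements of $B_0 \setminus B$.

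Suppose that one of them has $b_{B'} \neq 0$. The relation i) with $K = B \cap B'$ computes $b_B$ from values for which the induction hypothesis holds. The same relation holds for $b'$, so $b'_B = b_B$.

Otherwise $b_B = 0$, by ii) applied twice. Up to sign, $b'_B$ is a determinant of size $r$ whose minors of size $r-2$ are the numbers $\pm b'_{B'} = 0$. So $b'_B = 0$ too. \fin

\section{The matroid theorem for Delaunay sets}

\subsection{Symmetric faces}

Let $\cC$ be a Delaunay set. It lies on an ellipsoid, so all its points are vertices of its convex hull. A {\bf face} of $\cC$ is the set of vertices of a face of this polytope, the polytope itself included. For $c, c' \in \cC$ put
$$ F(c,c') := \{ f \in \cC \ / \ c + c' - f \in \cC \}. $$
The equation $(E_{c+c'})$ involves only the points of this set. The following lemma goes back to Voronoi.

\begin{lemma}\label{faces}
The set $F(c,c')$ is the smallest face containing $c$ and $c'$. The vector $c - c'$ minimizes $Q$ in its class modulo $2\Z^g$. Each face of dimension $2$ is a triangle or a parallelogram.
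\end{lemma}

\parag{Proof} Let $\rho(f) := Q(f-s) - Q(c-s)$. This function is non-negative on $\Z^g$, and its zero set in $\Z^g$ is $\cC$. The function $f \mapsto \rho(c+c'-f) - \rho(f)$ is affine. On $\cC$ it is non-negative and vanishes exactly on $F(c,c')$. So $F(c,c')$ is a face. It is symmetric about $(c+c')/2$, which is therefore in its relative interior. This gives the first assertion.

The second one follows from the identity, valid for $f \in \Z^g$,
$$ Q(c+c'-2f) - Q(c-c') = 2\rho(f) + 2\rho(c+c'-f) \geq 0. $$

Finally, a face of dimension $2$ is symmetric about the midpoint of each of its diagonals. So each vertex is on at most one diagonal, and the third assertion follows. \fin

\begin{defn}
A point $(a,\xi)$ of $\hat\cH_\cC$ is {\bf non-degenerate} if $u\cdot(c-c') \neq 0$ for each edge $\{c,c'\}$ of $\cC$.
\end{defn}

For the cube this means that no $u_i$ vanishes.

\subsection{The theorem}

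\begin{thm}\label{delaunay}
Let $\cC \subset \Z^g$ be a Delaunay set. Then $(a,\xi)$ is a non-degenerate point of $\hat\cH_\cC$ if and only if there exist
\begin{itemize}
\item integers $k \leq n$ and distinct complex numbers $\kappa_1, \dots, \kappa_n$,
\item a decomposable family $(b_B)$, with support $\mathcal{B}$,
\item an affine map $\pi : \Z^n \to \Z^g$ inducing a bijection of $\mathcal{B}$ onto $\cC$,
\end{itemize}
such that, for all $B, B' \in \mathcal{B}$,
\begin{equation}\label{form}
a_{\pi(B)} = b_B V_B \qquad {\rm and} \qquad \xi\big(\pi(B) - \pi(B')\big) = \gamma(B) - \gamma(B').
\end{equation}
\end{thm}

We first attach a divisor to each point of $\cC$. In the next two lemmas $(a,\xi)$ is a fixed non-degenerate point. For an edge $\{c,c'\}$, the lemma \ref{faces} reduces $(E_{c+c'})$ to $P(\xi(c-c')) = 0$. So $\xi(c-c')$ has a label.

\begin{lemma}\label{potential}
There is a map $\delta$ from $\cC$ to the group of divisors on $\C$ such that, for each edge $\{c,c'\}$, the label of $\xi(c-c')$ is $\delta(c) - \delta(c')$. It satisfies
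\begin{equation}\label{parallel}
c + c' = f + f' \quad \Longrightarrow \quad \delta(c) + \delta(c') = \delta(f) + \delta(f').
\end{equation}
\end{lemma}

\parag{Proof} The sum of the labels around a triangle is zero, by the corollary \ref{square} i). It is zero around a parallelogram, because a label depends only on the edge vector. The boundaries of the faces of dimension $2$ generate all the cycles in the graph of a polytope. So $\delta$ exists.

The symmetry $f \mapsto \bar f := c + c' - f$ of the face $F(c,c')$ sends each oriented edge to an edge with the opposite vector, hence with the opposite label. So $\delta(f) + \delta(\bar f)$ does not change along an edge of this face. As the graph of the face is connected, we get (\ref{parallel}). \fin

\begin{lemma}\label{key}
For $c \neq c'$ in $\cC$, the divisor $\delta(c) - \delta(c')$ is not zero, and all its coefficients belong to $\{-1,0,1\}$.
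\end{lemma}

\parag{Proof} Call a pair bad if the conclusion fails for it. Suppose that there is a bad pair, and choose one for which $F := F(c,c')$ is minimal. This face is not an edge. Let $f \mapsto \bar f$ be its symmetry and put $\eta(f) := (\delta(f) - \delta(\bar f))/2$. Then $\eta(\bar f) = -\eta(f)$, and $\eta - \delta$ is constant on $F$ by (\ref{parallel}). We write $\eta_\kappa$ for the coefficient of $[\kappa]$ in $\eta$.

Two distinct points of $F$ which are not opposite span a face of $F$ with another centre, so a proper face. Hence {\it only opposite points of $F$ can form a bad pair.}

We may assume that $\eta_\kappa(c) \geq 1$ for some $\kappa$. If $\eta(c) \neq 0$, this holds after exchanging $c$ and $\bar c$ if necessary. If $\eta(c) = 0$, a neighbour $f$ of $c$ in $F$ has $\eta(f)$ of the form $[p]-[q]$, and we replace $(c,\bar c)$ by $(f,\bar f)$.

Let $F' := F \setminus \{c, \bar c\}$, which is not empty. For $f \in F'$, the pairs $(c,f)$ and $(c,\bar f)$ are not bad. So $\vert \eta_\kappa(c) \pm \eta_\kappa(f)\vert \leq 1$. This forces
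$$ \eta_\kappa(c) = 1, \qquad \eta_\kappa(\bar c) = -1, \qquad \eta_\kappa = 0 \ \ {\rm on} \ F'. $$
By (\ref{parallel}), the values of $\eta_\kappa$ at two opposite points of the face $F(c,f) \subset F$ have sum $1$. So one of these two points is $c$. Therefore $F(c,f) = \{c,f\}$ is an edge, and there is $p_f \in \C$ such that
$$ \eta(f) - \eta(c) = [p_f] - [\kappa]. $$
Adding the same equality for $\bar f$, we see that $[p_f] + [p_{\bar f}] = 2[\kappa] - 2\eta(c)$ does not depend on $f \in F'$.

If $F'$ contained a point $h$ other than $f$ and $\bar f$, we would have $p_h \in \{p_f, p_{\bar f}\}$. Then $(h,f)$ or $(h,\bar f)$ would be a bad pair of non-opposite points. So $F$ is the parallelogram $\{c, f, \bar c, \bar f\}$.

Put $\xi_1 := \xi(f-c)$ and $\xi_2 := \xi(\bar f - c)$. The equation $(E_{c+\bar c})$ reads
$$ a_c\,a_{\bar c}\,P(\xi_1+\xi_2) + a_f\,a_{\bar f}\,P(\xi_1-\xi_2) = 0. $$
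But $\kappa$ occurs in the labels of both $\xi_1$ and $\xi_2$. This contradicts the corollary \ref{square} ii). \fin

\parag{Proof of the theorem \ref{delaunay}} Assume first that (\ref{form}) holds. As $\pi$ is affine, each equation of $\hat\cH_\cC$ is a sum of equations of $\hat\cH_{\mathcal{B}}$. These hold by the lemma \ref{wronskian}. If two bases differ by more than one exchange, the symmetric exchange property [Br] gives another pair of bases with the same sum, so their images do not form an edge. Hence $u$ takes a value $\kappa_i - \kappa_j \neq 0$ on each edge.

Conversely, let $(a,\xi)$ be non-degenerate. By the lemma \ref{key}, each coefficient of $\delta$ is constant on $\cC$ or takes two consecutive values. Let $\kappa_1, \dots, \kappa_n$ be the points for which it is not constant. Let $B_c$ be the set of those $i$ for which the coefficient of $[\kappa_i]$ takes its larger value at $c$. The map $c \mapsto B_c$ is injective, by the same lemma. As labels have degree zero, all the $B_c$ have the same cardinal $k$. Summing along a path of edges gives $\xi(c-c') = \gamma(B_c) - \gamma(B_{c'})$.

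Put $b_{B_c} := a_c/V_{B_c}$, and $b_B := 0$ for the other $k$-subsets. We check the two assumptions of the lemma \ref{plucker}, with $B_0 := B_{c_0}$ for some $c_0 \in \cC$.

By (\ref{parallel}), the vector $B_c + B_{c'}$ depends only on $d = c + c'$. Add the equations $(E_d)$ for which this vector equals $2K + \eps_i + \eps_j + \eps_l + \eps_m$. The possible pairs $\{B, B'\}$ correspond to the splittings $ij\vert lm$, $il \vert jm$ and $im \vert jl$. For these, (\ref{factor}) gives
$$ V_B\,V_{B'}\,P\big(\gamma(B) - \gamma(B')\big) = \pm 12\, V_K\, V_{Kijlm}, $$
with the signs $+, -, +$ respectively. This proves the assumption i).

For $c \neq c_0$, let $f$ be a neighbour of $c$ in $F(c,c_0)$. Then $B_f$ differs from $B_c$ by one exchange, and (\ref{parallel}) implies $B_c \cap B_0 \subset B_f \subset B_c \cup B_0$. This proves the assumption ii). So $b$ is decomposable.

It remains to show that $B_c \mapsto c$ is affine. For each $z \in (\C^*)^g$, apply the previous argument to the coefficients $z^{c-c_0}a_c/b_{B_0}$. We get a matrix with the identity in the columns $B_0$. Its other entries have the form
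$$ z^{m_{ij}}M_{ij}, \qquad i \in B_0,\ j \notin B_0, $$
with $m_{ij} \in \Z^g$ and $M_{ij} \in \C$ independent of $z$. Each of its minors is zero or a monomial in $z$.

Consider the bipartite graph formed by the pairs $(i,j)$ with $M_{ij} \neq 0$. A chordless cycle of this graph gives a minor with exactly two non-zero terms, and these must have the same exponent. So the alternating sum of the $m_{ij}$ vanishes on chordless cycles, hence on all cycles. Therefore there exist $\phi_1, \dots, \phi_n \in \Z^g$ such that $m_{ij} = \phi_j - \phi_i$ whenever $M_{ij} \neq 0$. Computing the exponent of the minor indexed by $B_c$, we find
$$ c - c_0 = \sum_{i \in B_c} \phi_i - \sum_{i \in B_0} \phi_i, $$
which defines $\pi$. \fin

\subsection{Examples}

\parag{Cross-polytopes} Suppose that a face of $\cC$ is a cross-polytope of dimension $r \geq 4$, as happens for the root lattice $D_4$. Then $\hat\cH_\cC$ has no non-degenerate point. Indeed, two opposite vertices of this face have a common neighbour, so the corresponding bases $B, B'$ would differ by at most two exchanges. By (\ref{parallel}), the $2r$ vertices would give $2r$ distinct $k$-subsets lying between $B \cap B'$ and $B \cup B'$. There are at most six such subsets.

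\parag{The cuboctahedron} It is not enough in the theorem \ref{delaunay} that $\cC$ lies on an ellipsoid. Take distinct $\kappa_1, \dots, \kappa_4$, and put $Z_i := z_i e(\kappa_i)$ and $f := Z_1 + \dots + Z_4$. The four functions
$$ f, \qquad f_x, \qquad f_{xx}, \qquad xf + 2yf_x + 3tf_{xx} + \beta Z_4 $$
satisfy the two linear equations of the paragraph 2.2. Let $\nu(\kappa) := (1,\kappa,\kappa^2,\kappa^3)$. After column operations, their Wronskian becomes
$$ \sum_{i<j<l} V_{ijl}\, Z_iZ_jZ_l\, \det\Big(\nu(\kappa_i), \nu(\kappa_j), \nu(\kappa_l),\ \sum_m Z_m\,\nu'(\kappa_m) + \beta Z_4\,\nu(\kappa_4)\Big). $$
Choose the constant $\beta$ so as to cancel the term $Z_1Z_2Z_3Z_4$. The other coefficients are non-zero multiples of confluent Vandermonde determinants. So we get a non-degenerate point for the set of the twelve permutations of $(2,1,1,0)$, which lie on a sphere. The labels along a path from $(0,1,1,2)$ to $(2,1,1,0)$ add up to $2[\kappa_1] - 2[\kappa_4]$. So this point is not of the form (\ref{form}).

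\section{All the solutions supported on the cube}

In this section $\cC = \{0,1\}^g$. We write $\hat\cH_g$ and $\cH_g$ for its Hirota varieties, and $\xi_i := (u_i, v_i, w_i)$. The coefficients are indexed by the subsets $I$ of $[g]$.

\subsection{The families}

\begin{defn}
A {\bf rooted partition} $\Pi$ of $[g]$ consists of a set $S \subset [g]$ of roots and of a decomposition into disjoint blocks
$$ [g] = G_0 \sqcup \bigsqcup_{i \in S} G_i, \qquad {\rm with} \ i \in G_i \ {\rm for} \ i \in S. $$
The sets $S$ and $G_0$ may be empty. We say that $\Pi$ is {\bf admissible} if $\vert G_i\vert \neq 2$ for all $i \in S$ and $\vert G_0\vert \notin \{1,2\}$.
\end{defn}

Let $Z(\Pi)$ be the set of points $(a,\xi)$ of the form
\begin{equation}\label{family}
\begin{aligned}
& a_I = A_{I \cap S}\; h_0(I \cap G_0) \prod_{i \in S} h_i(I \cap G_i), \\
& \xi_i = \gamma(p_i) - \gamma(q_i) \quad {\rm for} \ i \in S, \\
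& \xi_j = 0 \quad {\rm for} \ j \in G_i \setminus \{i\},\ i \in S, \\
& \xi_j = (0,0,w_j) \quad {\rm for} \ j \in G_0.
\end{aligned}
\end{equation}
Here the $2\vert S\vert$ numbers $p_i, q_i$ are distinct, and the $w_j$ are arbitrary. Each $h_i$ is an arbitrary function from the subsets of $G_i$ to $\C^*$, with $h_i(\emptyset) = 1$ for $i \in S$. The point $(a,\xi)$ determines these parameters. So $Z(\Pi)$ is irreducible, of dimension
\begin{equation}\label{dim}
2^{\vert G_0\vert} + \vert G_0\vert + \sum_{i \in S} \big(2^{\vert G_i\vert} + 1\big).
\end{equation}

\begin{prop}\label{union}
The set $\hat\cH_g$ is the union of the sets $Z(\Pi)$ over all rooted partitions.
\end{prop}

\parag{Proof} The edges of the cube give $P(\xi_i) = 0$ for all $i$. These conditions also hold on each $Z(\Pi)$, so we assume them. Let $S := \{i \ / \ u_i \neq 0\}$ and $T := [g] \setminus S$. Then $\xi_i = \gamma(p_i) - \gamma(q_i)$ for $i \in S$, and $\xi_j = (0,0,w_j)$ for $j \in T$. For $J \subset S$ put
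$$ f_J := \sum_{L \subset T} a_{J \cup L}\, z^L, \qquad {\rm and\ let} \quad \nabla := \sum_{j \in T} w_j z_j \frac{\partial}{\partial z_j}. $$
As $P$ is affine in its third variable, the equations of $\hat\cH_g$ can be grouped as follows, with $d$ running through $\Z^S$:
\begin{equation}\label{grouped}
\sum_{J + J' = d} \Big( P\big(\xi(J-J')\big) f_Jf_{J'} - 4\big(u\cdot(J-J')\big)\big(f_{J'}\nabla f_J - f_J\nabla f_{J'}\big) \Big) = 0.
\end{equation}

At a point of $Z(\Pi)$ we have
\begin{equation}\label{ratio}
f_J = f_\emptyset\, A_J \prod_{i \in J} \lambda_i \qquad {\rm and} \qquad \nabla\lambda_i = 0,
\end{equation}
where $\lambda_i := f_{\{i\}}/f_\emptyset$. Then the terms of (\ref{grouped}) which contain $\nabla$ vanish. The sum of the other terms vanishes by the lemma \ref{wronskian} ii). So $Z(\Pi) \subset \hat\cH_g$.

Conversely, assume (\ref{grouped}). The edges of the cube $\{0,1\}^S$ give $\nabla(f_{J \cup \{i\}}/f_J) = 0$. So all the quotients $f_J/f_{J'}$ are killed by $\nabla$, and the terms containing $\nabla$ disappear. We may now apply the corollary \ref{square} ii) to the faces of dimension $2$ of this cube. It shows that the $p_i, q_i$ are all distinct and that
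$$ f_J\, f_{J \cup \{i,j\}} = A_{ij}\, f_{J \cup \{i\}}\, f_{J \cup \{j\}} $$
for distinct $i, j \in S \setminus J$. By induction on $\vert J\vert$ we get (\ref{ratio}).

Write $\lambda_i = N_i/D_i$ with coprime polynomials. Each $f_J$ has degree exactly one in each variable $z_j$, $j \in T$. So $f_\emptyset$ is square-free, and its irreducible factors involve disjoint sets of variables. The polynomial $D_i$ divides $f_\emptyset$; let $T_i \subset T$ be the set of its variables. Comparing degrees in $f_{\{i\}}D_i = f_\emptyset N_i$, we see that $N_i$ involves the same variables.

For $i \neq j$, the polynomials $D_i$ and $D_j$ are coprime. Indeed, a common irreducible factor would divide neither $N_i$ nor $N_j$, and would divide $f_\emptyset$ only once. Then $f_{\{i,j\}} = A_{ij}f_\emptyset N_iN_j/(D_iD_j)$ would not be a polynomial.

So the sets $T_i$ are disjoint, and $f_\emptyset = H\prod_{i \in S} D_i$, where $H$ involves only the variables in $G_0 := T \setminus \bigcup T_i$. We obtain
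$$ f_J = A_J\, H \prod_{i \in J} N_i \prod_{i \in S \setminus J} D_i. $$
As no $a_I$ vanishes, each of $H, N_i, D_i$ contains all the square-free monomials in its variables. Put $G_i := T_i \cup \{i\}$ and normalize $D_i(0) = 1$. We get the first line of (\ref{family}).

Finally $\nabla(N_i/D_i) = 0$ implies that $D_i$ divides $\nabla D_i$. The quotient is a constant, for degree reasons. It is zero, because $D_i(0) \neq 0$. Looking at the coefficient of $z_j$, we find $w_j = 0$ for $j \in T_i$. So the point belongs to $Z(\Pi)$. \fin

\subsection{Degenerations}

\begin{lemma}\label{limits}
Each $Z(\Pi)$ is contained in the closure of some $Z(\Pi')$ with $\Pi'$ admissible.
\end{lemma}

\parag{Proof} It suffices to show that a forbidden block can be replaced by roots, each alone in its block. We only have to approximate a general point of $Z(\Pi)$.

Let $G_i = \{i,j\}$ with $i \in S$. Write $h_i(\{i,j\}) = \alpha\, h_i(\{i\})\, h_i(\{j\})$; we may assume $\alpha \neq 1$. Make $j$ a root with
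$$ p_j := p_i + \alpha\sigma, \qquad q_j := p_i + \sigma, $$
and let $\sigma \to 0$. Then $\xi_j \to 0$. By (\ref{A}), $A_{ij} \to \alpha$ and $A_{jl} \to 1$ for the other roots $l$. Keeping all the remaining parameters, we obtain the given point in the limit.

Let now $\vert G_0\vert \in \{1,2\}$; we may assume $w_j \neq 0$ for $j \in G_0$. Make each $j \in G_0$ a root with
$$ p_j := R + \frac{\sigma_j + w_j}{3R^2}, \qquad q_j := R + \frac{\sigma_j}{3R^2}, $$
and let $R \to \infty$. Then $\xi_j \to (0,0,w_j)$, and $A_{jl} \to 1$ for $l \in S$. If $G_0 = \{j,m\}$, we have, with $\sigma := \sigma_j - \sigma_m$,
$$ A_{jm} = 1 + \frac{w_jw_m}{(\sigma + w_j)(\sigma - w_m)}. $$
This does not depend on $R$, and takes any general value for a suitable $\sigma$. So a general function $h_0$ is obtained in the limit. \fin

\begin{lemma}\label{separate}
Let $\Pi$ and $\Pi'$ be admissible. If $Z(\Pi) \subset \overline{Z(\Pi')}$, then $\Pi = \Pi'$.
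\end{lemma}

\parag{Proof} For distinct $i, j, l$ consider the equation
$$ a_{ijl}\,a_i\,a_j\,a_l = a_\emptyset\,a_{ij}\,a_{il}\,a_{jl}. $$
By (\ref{family}), it holds identically on $Z(\Pi)$ if and only if $i, j, l$ are not all in one block of $\Pi$. The same is true for $\Pi'$. As no block of $\Pi$ has two elements, it follows that each block of $\Pi$ is contained in a block of $\Pi'$.

For $i \in S$ we have $u_i \neq 0$ on $Z(\Pi)$. So $i \in S'$, and therefore $G_i \subset G'_i$.

If $G_0$ is not empty, it contains at least three indices $j$ with $\xi_j \neq 0$ at a general point of $Z(\Pi)$. A block of $\Pi'$ with a root contains at most one such index. So $G_0 \subset G'_0$.

The blocks of $\Pi$ cover $[g]$, and the blocks of $\Pi'$ are disjoint. So all these inclusions are equalities, and $S = S'$. \fin

\section{The Schottky problems}

\subsection{The main theorem}

\begin{thm}\label{main}
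For each $g \geq 1$, the irreducible components of $\cH_g$ are in bijection with the admissible rooted partitions of $[g]$. The component attached to $\Pi$ is the closure of the image of $Z(\Pi)$. Its dimension is
$$ 2^{\vert G_0\vert} + \vert G_0\vert - 1 + \sum_{i \in S} \big(2^{\vert G_i\vert} + 1\big). $$
The number $n_g$ of components is given by
$$ 1 + \sum_{g \geq 1} n_g \frac{X^g}{g!} = \Big(e^X - X - \frac{X^2}{2}\Big)\exp\big(Xe^X - X^2\big). $$
\end{thm}

\parag{Proof} By the proposition \ref{union} and the lemma \ref{limits}, $\hat\cH_g$ is the union of the irreducible sets $\overline{Z(\Pi)}$ with $\Pi$ admissible. By the lemma \ref{separate} there is no inclusion between them. Each one is stable under $\C^*$, and none is contained in $\{\xi = 0\}$. So they give the components of $\cH_g$, and the dimension (\ref{dim}) drops by one.

In the generating series, the first factor counts the block $G_0$. The second one is $\exp\big(\sum_{m \geq 1,\, m \neq 2} mX^m/m!\big)$, which counts the blocks with a root. \fin

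For $g = 1, \dots, 6$ we find $n_g = 1, 1, 5, 22, 72, 349$. The value $n_3 = 5$ agrees with the computation reported in [F-M].

In [F-M], the variety $\cH^M \subset \cH_g$ is defined as the closure of the set of points
\begin{equation}\label{phi}
\xi_i = \gamma(p_i) - \gamma(q_i), \qquad a_I = \prod_{i<j}(r_i - r_j)\prod_{i \in I}\lambda_i.
\end{equation}
Here the $p_i, q_i$ are distinct, $\lambda_i \in \C^*$, and $r_i$ is $p_i$ for $i \in I$ and $q_i$ for $i \notin I$.

\begin{cor}\label{FM}
Let $g \geq 2$.
\begin{enumerate}[i)]
\item $\cH^M$ is an irreducible component of $\cH_g$, of dimension $3g$.
\item The points of $\cH_g$ with $u_1\cdots u_g \neq 0$ are exactly the points {\rm (\ref{phi})}. In particular the closure of this locus is $\cH^M$.
\item For $g \geq 3$, the closure of the locus $(u_1, \dots, u_g) \neq (0, \dots, 0)$ has $n_g - 1 \geq 4$ irreducible components.
\end{enumerate}
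\end{cor}

\parag{Proof} Let $\Pi_0$ be the rooted partition in which every element is a root. By the proposition \ref{union}, the locus $u_1\cdots u_g \neq 0$ in $\hat\cH_g$ is $Z(\Pi_0)$. A point of it is determined by the $p_i, q_i$ and by $a_\emptyset, a_1, \dots, a_g$. The points (\ref{phi}) belong to it, by the proof of the lemma \ref{wronskian}.

Multiplying all the $p_i, q_i$ by $\sigma \in \C^*$ does not change the class of $\xi$ in the weighted projective space. It multiplies $a_\emptyset$ in (\ref{phi}) by $\sigma^{g(g-1)/2}$. So $a_\emptyset$ can be given any non-zero value, and then the $\lambda_i$ adjust the $a_i$. This proves ii). The assertion i) follows, because $\Pi_0$ is admissible.

For $g \geq 3$ exactly one component is contained in $\{u = 0\}$, namely the one with $G_0 = [g]$. This gives iii). \fin

\parag{Remark} For $g = 1$ the formula (\ref{phi}) imposes $a_\emptyset = 1$. The statements i) and ii) hold in that case too if a common factor of the $a_I$ is allowed.

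\subsection{A criterion for tropical Jacobians}

Let $\Gamma$ be a connected graph with edge lengths $\ell_e > 0$. Its {\bf Riemann matrix} is the quadratic form $c \mapsto \sum_e \ell_e c_e^2$ on the lattice $H_1(\Gamma,\Z)$ of integral flows, written in any basis.

\begin{thm}\label{tropical}
For a positive definite quadratic form $Q$ on $\R^g$, the following conditions are equivalent.
\begin{enumerate}[i)]
\item There exists $\xi$ such that, for each Delaunay set $\cC$ of $Q$, the variety $\hat\cH_\cC$ has a non-degenerate point of the form $(a,\xi)$.
\item $Q$ is the Riemann matrix of a metric graph having a vertex which lies on every cycle.
\end{enumerate}
\end{thm}

No relation is assumed in i) between the coefficients attached to different Delaunay sets.

Let us first restate ii). We may contract the bridges of $\Gamma$. Cutting $\Gamma$ at the given vertex then produces a forest. Its leaves $1, \dots, n$ are the half-edges at that vertex. Write $i \sim j$ when $i$ and $j$ are in the same tree, and let $d_{ij}$ be their distance in it. A flow is determined by its values on the leaves. This identifies $H_1(\Gamma,\Z)$ with
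$$ \Lambda := \{ c \in \Z^n \ / \ {\rm the\ sum\ of\ the}\ c_i\ {\rm over\ each\ class\ is}\ 0 \}. $$
Different classes give orthogonal sublattices, and $Q(\eps_i - \eps_j) = d_{ij}$ for $i \sim j$. These two properties determine $Q$:
\begin{equation}\label{tree}
Q(c) = -\sum_{i<j,\ i \sim j} d_{ij}\,c_ic_j \qquad {\rm for} \ c \in \Lambda.
\end{equation}
Conversely, any metric forest without isolated vertices gives a graph as in ii), by gluing all its leaves together.

We shall use Buneman's theorem [Bu]: {\it a finite metric space embeds in a metric tree if, for all $i,j,l,m$, the maximum of $d_{ij}+d_{lm}$, $d_{il}+d_{jm}$ and $d_{im}+d_{jl}$ is attained at least twice.}

\parag{Proof that i) implies ii)} The convex hulls of the Delaunay sets form a polyhedral decomposition of $\R^g$, with set of vertices $\Z^g$. Each oriented edge has a label, and the labels add up to zero around each cell of dimension $2$. As $\R^g$ is simply connected, there is a map $\delta$ as in the lemma \ref{potential}, defined on all of $\Z^g$, with $\delta(0) = 0$. Labels are invariant under translations, so $\delta$ is a homomorphism.

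Let $c$ minimize $Q$ in a non-zero class modulo $2\Z^g$. The Delaunay set with centre $c/2$ consists of the points $(c+c')/2$, where $c'$ runs through the minimal vectors of this class. It contains $0$ and $c$. We deduce two facts, the first one from the lemma \ref{key}.
\begin{enumerate}[a)]
\item $\delta(c)$ is not zero, and its coefficients are in $\{-1,0,1\}$.
\item If $\pm c$ are the only minimal vectors of the class, then $\{0,c\}$ is an edge, so $\delta(c)$ has the form $[p]-[q]$.
\end{enumerate}

The map $\delta$ is injective. Otherwise its kernel would contain a primitive vector. A minimal vector in the class of this one would have an image divisible by $2$, which contradicts a).

The image of $\delta$ is generated by finitely many labels. Number from $1$ to $n$ the points which occur in them. Let $\sim$ be the equivalence relation generated by the pairs of points forming a label. Then $\delta$ identifies $\Z^g$ with the lattice $\Lambda$. Put $d_{ij} := Q(\eps_i - \eps_j)$ for $i \sim j$. In what follows the indices are distinct.

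Let $i \sim j \sim l$. By a), the minimal vectors in the class of $\eps_i - \eps_j$ are $\pm(\eps_i - \eps_j)$. So
$$ d_{ij} < Q(\eps_i + \eps_j - 2\eps_l) = 2d_{il} + 2d_{jl} - d_{ij}. $$
This is the strict triangle inequality.

Let $i \sim j \sim l \sim m$. By a), a minimal vector in the class of $\eps_i + \eps_j - \eps_l - \eps_m$ is obtained from this vector by a permutation of the four indices. By b), the minimum is attained for at least two of the three splittings into pairs. Let $\Sigma$ be the sum of the six distances. We have
$$ Q(\eps_i + \eps_j - \eps_l - \eps_m) = \Sigma - 2(d_{ij} + d_{lm}), $$
so Buneman's condition holds. Each class therefore embeds in a metric tree, which we take to be spanned by it. By the strict triangle inequality, the points of the class are exactly the leaves.

Finally let $i \sim j$ and $l \sim m$ be in different classes. By a) and b), both vectors $(\eps_i - \eps_j) \pm (\eps_l - \eps_m)$ are minimal. So different classes are orthogonal, and $Q$ has the form (\ref{tree}). \fin

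\parag{Proof that ii) implies i)} Choose distinct $\kappa_1, \dots, \kappa_n$, and put $\xi(c) := \sum c_i\gamma(\kappa_i)$ for $c \in \Lambda$. Let $\cC \subset \Lambda$ be a Delaunay set.

The edges of $\Gamma$ on which a flow is odd form a union of edge-disjoint cycles. So the class of this flow modulo $2\Lambda$ contains a flow equal to $\pm 1$ on these edges and to $0$ elsewhere. Hence a minimal flow takes only the values $0, \pm 1$. By the lemma \ref{faces}, this applies to the difference of two points of $\cC$.

So $\cC = m + \mathcal{B}$, for some $m \in \Z^n$ and some family $\mathcal{B}$ of subsets of $[n]$. By (\ref{tree}), there are real numbers $\mu_i$ such that $\mathcal{B}$ is the set of minima of
$$ \Phi(B) := -\sum_{i<j,\ i \sim j,\ i,j \in B} d_{ij} + \sum_{i \in B}\mu_i $$
among the sets $B$ having a prescribed number of elements in each class. By the theorem \ref{delaunay}, it suffices to show that $\mathcal{B}$ is the support of a decomposable family. Using block diagonal matrices, we may assume that there is a single tree. The construction is then that of the tree spaces of Speyer [Sp].

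Choose a vertex $o$ which is not a leaf, subdividing an edge if necessary. For each edge $e$, let $h(e)$ be the distance from $o$ to its nearer end. Choose distinct complex numbers $\beta_e$. For $\sigma > 0$ put
$$ \zeta_i(\sigma) := \sum_{e\ {\rm on\ the\ path\ from}\ o\ {\rm to}\ i} \beta_e\,\sigma^{h(e)}. $$
When $\sigma \to 0$, the difference $\zeta_j - \zeta_i$ has order exactly $(d_{oi} + d_{oj} - d_{ij})/2$. For real $\nu_i$ and small $\sigma$, the numbers
$$ \prod_{i<j,\ i,j \in B}\big(\zeta_j(\sigma) - \zeta_i(\sigma)\big)\prod_{i \in B}\sigma^{\nu_i} $$
form a decomposable family, as they are the minors of a Vandermonde matrix with rescaled columns. Since $\vert B\vert$ is fixed, we can choose the $\nu_i$ so that their orders are $\Phi(B)/2$. Divide by the smallest power of $\sigma$ and let $\sigma \to 0$. The limit is decomposable, with support $\mathcal{B}$. \fin

\section{A complement}

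\subsection{Equations for the theta functions of rational nodal curves}

The corollary \ref{FM} describes the solutions by parameters. We now eliminate these parameters, using the classical relation between the cross-ratio and the joint invariant of two binary quadratic forms.

\begin{prop}
Let $(a_I)_{I \subset [g]}$ be non-zero complex numbers, and put $\alpha_{ij} := a_\emptyset a_{ij}/(a_ia_j)$. There exists $\xi$ with $(a,\xi) \in \hat\cH_g$ and $u_1\cdots u_g \neq 0$ if and only if the following conditions hold.
\begin{enumerate}[i)]
\item $a_I = a_\emptyset\prod_{i \in I}(a_i/a_\emptyset)\prod_{i<j,\ i,j \in I}\alpha_{ij}$ for all $I$.
\item No $\alpha_{ij}$ is equal to $1$.
\item The symmetric matrix with entries $C_{ii} := 1$ and $C_{ij} := (1+\alpha_{ij})/(1-\alpha_{ij})$ for $i \neq j$ has rank at most $3$.
\end{enumerate}
\end{prop}

\parag{Proof} By the proposition \ref{union}, $\xi$ exists if and only if i) holds and $\alpha_{ij} = A_{ij}$ for some distinct numbers $p_i, q_i$.

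Equip the space of polynomials of degree at most $2$ in $X$ with the polar form of the discriminant. It is non-degenerate, and the space has dimension $3$. For $p_i \neq q_i$, the polynomial $R_i := (X-p_i)(X-q_i)/(p_i-q_i)$ has discriminant $1$. A direct computation gives
$$ \langle R_i, R_j\rangle = \frac{D + N}{D - N}, $$
where $N := (p_i-p_j)(q_i-q_j)$ and $D := (p_i-q_j)(q_i-p_j)$. Here $N - D = (p_i-q_i)(p_j-q_j) \neq 0$. As $A_{ij} = N/D$, the conditions ii) and iii) are necessary.

Conversely, a complex symmetric matrix of rank at most $3$ is the Gram matrix of vectors $R_i$ in this space. Using the action of $SL_2(\C)$, we may assume that they all have degree $2$. As their discriminant is $1$, they have the above form for a suitable ordering of their roots. We have $C_{ij} \neq \pm 1$ for $i \neq j$, so $N$ and $D$ do not vanish. Hence the $p_i, q_i$ are distinct and $A_{ij} = \alpha_{ij}$. \fin

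\section{References}

\begin{itemize}
\item {[A-C-F-M]} Abenda, S., \c{C}elik, T. \"O., Fevola, C. and Mandelshtam, Y. {\it Tropical KP theory on banana curves}, preprint (2025).
\item {[A-F-M-S]} Agostini, D., Fevola, C., Mandelshtam, Y. and Sturmfels, B. {\it KP solitons from tropical limits}, J. Symbolic Comput. 114 (2023).
\item {[Br]} Brualdi, R. A. {\it Comments on bases in dependence structures}, Bull. Austral. Math. Soc. 1 (1969).
\item {[Bu]} Buneman, P. {\it A note on the metric properties of trees}, J. Combin. Theory Ser. B 17 (1974).
\item {[F-M]} Fevola, C. and Mandelshtam, Y. {\it Hirota varieties and rational nodal curves}, J. Symbolic Comput. 120 (2024), arXiv:2203.00203.
\item {[F-N]} Freeman, N. C. and Nimmo, J. J. C. {\it Soliton solutions of the Korteweg--de Vries and Kadomtsev--Petviashvili equations: the Wronskian technique}, Phys. Lett. A 95 (1983).
\item {[H]} Hirota, R. {\it The Direct Method in Soliton Theory}, Cambridge University Press (2004).
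\item {[I]} Ichikawa, T. {\it Periods of tropical curves and associated KP solutions}, Comm. Math. Phys. 402 (2023).
\item {[K]} Kodama, Y. {\it KP Solitons and the Grassmannians}, SpringerBriefs in Mathematical Physics 22, Springer (2017).
\item {[K-S]} Krichever, I. and Shiota, T. {\it Abelian solutions of the KP equation}, arXiv:0804.0274.
\item {[Sh]} Shiota, T. {\it Characterization of Jacobian varieties in terms of soliton equations}, Invent. Math. 83 (1986).
\item {[Sp]} Speyer, D. {\it Tropical linear spaces}, SIAM J. Discrete Math. 22 (2008).
\end{itemize}

\end{document}
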